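# Transverse instability for a fifth-order KP equation from an exact identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haragus and Wahlén proved that the small periodic waves and the generalized solitary waves of the Kawahara equation are transversely unstable in a fifth-order KP model. Their proof finds the sign of a small eigenvalue by a two-parameter perturbation calculation. We replace this calculation by the identity $\int(\varphi')^2\varphi''=0$. The resulting proof uses no expansion of the wave, its wavenumber or an eigenfunction. It gives all three of their theorems, with an explicit inequality in place of the smallness assumption.

## 1. The problem and the known results

Consider
$$
\partial_t\partial_xu=\partial_x^2\left(\partial_x^4u+\partial_x^2u+\tfrac12u^2\right)+\partial_y^2u
$$
and its real line waves $u(x+ct)$ with profile equation
$$
u''''+u''-cu+\tfrac12u^2=0. \tag{1}
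$$
Write $\partial=\partial_x$ and
$$
L_u=\partial^4+\partial^2-c+u,\qquad T_u(\lambda)=\lambda\partial-\partial^2L_u .
$$
In the moving frame, $e^{\lambda t+i\omega y}v(x)$ solves the equation linearized at $u$ exactly when $T_u(\lambda)v=-\omega^2v$.

Following [HW], the wave is *transversely linearly unstable* if $T_u(\lambda)$ has an isolated negative eigenvalue for some $\lambda$ with $\operatorname{Re}\lambda>0$. It is *transversely essentially unstable* if $T_u(\lambda)$ has negative essential spectrum for such a $\lambda$. The essential spectrum consists of the $\nu$ for which $T_u(\lambda)-\nu$ is not Fredholm of index zero.

### The waves

The known results concern two families of solutions of (1). We quote their descriptions only to identify them. The theorem in Section 2 uses no existence result.

**Periodic waves** (Haragus, Lombardi and Scheel [HLS, Theorem 1]). For $(a,c)$ near $(0,0)$ there are even solutions $\varphi_{a,c}(x)=p_{a,c}(k_{a,c}x)$, with $p_{a,c}$ of period $2\pi$. The coefficient of $\cos z$ in $p_{a,c}(z)$ is $ac$, and $p_{a,c}=0$ if $ac=0$. Moreover,
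$$
k_{a,c}\to1,\qquad \|p_{a,c}\|_\infty\to0\qquad\text{as }(a,c)\to(0,0). \tag{2}
$$

**Generalized solitary waves** (Lombardi [L, Theorem 7.1.18], in the notation of [HW]). For $0<\ell<\pi$, $0<c\le c_2(\ell)$ and $a_2(\ell)ce^{-\ell/\sqrt c}\le|a|\le a_1$, where $a_1,a_2(\ell),c_2(\ell)$ are suitable positive constants, there are solutions
$$
u_{a,c}(x)=h_{a,c}(x)+\varphi_{a,c}\big(x+\tau_{a,c}\tanh(\sqrt c\,x/2)\big). \tag{3}
$$
Here $\tau_{a,c}\in\mathbb R$, and $h_{a,c},h_{a,c}',h_{a,c}''$ decay exponentially as $|x|\to\infty$.

### The best known result

Put $\mathcal B_{a,c}=\partial_z^2(k_{a,c}^4\partial_z^4+k_{a,c}^2\partial_z^2-c+p_{a,c})$.

**Theorem HW** ([HW, Theorems 1–3]). *There are $a_3,c_3>0$ such that, for $0<|a|<a_3$ and $0<|c|<c_3$, there is $\Lambda_{a,c}>0$ with the following properties for every $\Lambda\in(0,\Lambda_{a,c})$.*

1. *The operator $\Lambda\partial_z-\mathcal B_{a,c}$ in $L^2(0,2\pi)$, with domain $H^6_{\rm per}(0,2\pi)$, has a simple negative eigenvalue.*
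2. *The same operator in $L^2(\mathbb R)$, with domain $H^6(\mathbb R)$, has negative essential spectrum.*
3. *If $(a,c)$ is also in the range of (3), then $T_{u_{a,c}}(k_{a,c}\Lambda)$ in $L^2(\mathbb R)$, with domain $H^6(\mathbb R)$, has negative essential spectrum.*

*Thus $\varphi_{a,c}$ is transversely linearly unstable to co-periodic perturbations, and both $\varphi_{a,c}$ and $u_{a,c}$ are transversely essentially unstable to localized perturbations.*

The restriction $ac\ne0$ is left implicit in the statements of [HW], but it is necessary. If $ac=0$, the wave is zero. The eigenvalue on $e^{inz}$ then has imaginary part $\Lambda n$ and vanishes for $n=0$, so part 1 fails. In part 3 the restriction is automatic.

The proof in [HW] follows a triple zero eigenvalue of $\mathcal B_{0,0}$. A kernel result from [HLS] shows that two eigenvalues stay at zero. The third is shown to be $O(a^2c^2)$, and its sign is found by expanding the wave, the wavenumber and the eigenvalue problem. Part 2 then uses Bloch theory. Part 3 uses a piecewise asymptotic operator, relative compactness and a cut-off sequence.

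This is the simplest proof I know of, although I could not search the literature. The later work [HTW] on periodic waves of the full water-wave problem is also perturbative in the amplitude.

## 2. What is new

We prove the following more general statement. The subscript "per" now refers to the period $2\pi/k$.

**Theorem.** *Let $c\in\mathbb R$ and $k>0$. Let $\varphi$ be a real nonconstant solution of (1), of period $2\pi/k$, such that*
$$
(nk)^4-(nk)^2>c-\min\varphi\qquad\text{for all integers }n\ge2. \tag{H}
$$
*Then there is $\lambda_0>0$ such that the following hold for every $\lambda\in(0,\lambda_0)$.*

**(a)** *The operator $T_\varphi(\lambda)$ in $L^2_{\rm per}$, with domain $H^6_{\rm per}$, has an algebraically simple eigenvalue $\nu(\lambda)<0$.*

**(b)** *Let $u\in C^2(\mathbb R)$, with $u,u',u''$ bounded. Suppose that, for some $\tau$, the function $u-\varphi(\cdot+\tau)$ and its first two derivatives tend to zero as $x\to+\infty$. Then $T_u(\lambda)-\nu(\lambda):H^6(\mathbb R)\to L^2(\mathbb R)$ is not Fredholm.*

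The new ingredient is Step 1 below. It replaces the whole eigenvalue calculation of [HW] and holds at every amplitude. The proof also dispenses with the spectral results of [HLS], evenness, smooth dependence on parameters, Bloch theory and the piecewise asymptotic operator. It does not give the asymptotic size of the eigenvalue, which is a by-product of the proof in [HW] but is not part of the theorems.

**Credit.** Passing to the self-adjoint operator $\partial L\partial$ is familiar from the KP-I equation; see Rousset and Tzvetkov [RT] and Hakkaev, Stanislavova and Stefanov [HSS]. Testing a quadratic form on derivatives of a solution is a classical device. The argument that a simple eigenvalue stays real, and the idea of cutting off a periodic eigenfunction, are taken from [HW].

We use three textbook facts (see, for example, [K] for the underlying operator theory).

* **(F1)** On a circle, an operator $\pm\partial^6+{}$(lower-order terms with smooth coefficients), with domain $H^6$, has compact resolvent and smooth generalized eigenfunctions. If it is symmetric, it is self-adjoint and has an orthonormal eigenbasis.
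* **(F2)** For an operator with compact resolvent, the rank of a Riesz projection is the total algebraic multiplicity of the enclosed eigenvalues. A norm-continuous family of projections has locally constant rank.
* **(F3)** If $N$ is a bounded Fredholm operator between Hilbert spaces, there is a bounded $R$ such that $RN-I$ is compact.

## 3. Proof of the Theorem

By (1), $\varphi$ is smooth. Write $L=L_\varphi$ and $T(\lambda)=T_\varphi(\lambda)$, and let $\langle f,g\rangle$ be the mean of $f\bar g$ over a period. The operator
$$
M=\partial L\partial
$$
is symmetric on $H^6_{\rm per}$. By (F1), it has an orthonormal eigenbasis $(e_j)$ with real eigenvalues $\mu_j$.

Differentiating (1) once and twice gives $L\varphi'=0$ and $L\varphi''=-(\varphi')^2$. Hence
$$
M1=0,\qquad M\varphi=0,\qquad M\varphi'=-\big((\varphi')^2\big)'. \tag{4}
$$

### Step 1. $M$ has a positive eigenvalue

The function $\varphi'$ vanishes somewhere but not everywhere. So $(\varphi')^2$ is not constant, and $M\varphi'\ne0$. On the other hand, $\varphi'\,M\varphi'=-\frac23\big((\varphi')^3\big)'$ has mean zero. Writing $\varphi'=\sum b_je_j$, we obtain
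$$
\sum_j\mu_j|b_j|^2=\langle M\varphi',\varphi'\rangle=0 .
$$
Since $M\varphi'\neq0$, the terms of this sum are not all zero. One of them is therefore positive, so $M$ has an eigenvalue $\mu>0$.

### Step 2. The eigenvalue $\mu$ is simple

Let $w=\sum w_ne^{inkx}\in H^6_{\rm per}$ be nonzero, with $w_{-1}=w_0=w_1=0$. By (H),
$$
\langle Mw,w\rangle=-\langle Lw',w'\rangle
\le-\sum_{|n|\ge2}\big[(nk)^4-(nk)^2-c+\min\varphi\big](nk)^2|w_n|^2<0 .
$$
In contrast, (4) shows that $\langle Mw,w\rangle\ge0$ for all $w$ in the orthogonal sum
$$
V=\operatorname{span}\{1,\varphi\}\oplus\ker(M-\mu).
$$
Thus $w\mapsto(w_{-1},w_0,w_1)$ is injective on $V$, and $\dim V\le3$. Since $1$ and $\varphi$ are independent, $\dim\ker(M-\mu)=1$. As $M$ is self-adjoint, $\mu$ is algebraically simple.

### Step 3. Proof of (a)

The ranges of $M$ and $T(0)=-\partial^2L$ consist of functions of mean zero. Their generalized eigenfunctions for nonzero eigenvalues therefore lie in the space of smooth periodic functions of mean zero. On this space $\partial$ is bijective and
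$$
T(0)\,\partial=-\partial M .
$$
So $-\mu$ is an algebraically simple eigenvalue of $T(0)$. It is isolated by (F1).

Choose a closed disc $D$ centred at $-\mu$, of radius less than $\mu$, that contains no other spectrum of $T(0)$. The operator $T(\lambda):H^6_{\rm per}\to L^2_{\rm per}$ is norm-continuous in $\lambda$. For small $|\lambda|$, the Riesz projection
$$
\frac1{2\pi i}\oint_{\partial D}(\zeta-T(\lambda))^{-1}\,d\zeta
$$
is therefore defined and norm-continuous. By (F2), there is $\lambda_0>0$ such that, for $|\lambda|<\lambda_0$, the disc contains exactly one eigenvalue $\nu(\lambda)$, which is algebraically simple.

For real $\lambda$ the operator has real coefficients, so $\overline{\nu(\lambda)}\in D$ is also an eigenvalue. Hence $\nu(\lambda)$ is real. It is negative because it lies in $D$.

### Step 4. Proof of (b)

After translating $u$, we may assume $\tau=0$. Fix $\lambda\in(0,\lambda_0)$, put $\nu=\nu(\lambda)$, and let $v$ be a smooth periodic eigenfunction from (a). Choose $\chi\in C_c^\infty((1,4))$ equal to $1$ on $[2,3]$, and set
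$$
v_m(x)=m^{-1/2}\chi(x/m)\,v(x),\qquad m=1,2,\dots
$$
This sequence is bounded in $H^6(\mathbb R)$ and its supports move to $+\infty$, so it tends weakly to zero in $H^6(\mathbb R)$. It does not tend to zero in norm, since
$$
\|v_m\|_{L^2}^2\ge\frac1m\int_{2m}^{3m}|v|^2\,dx\longrightarrow\langle v,v\rangle>0. \tag{5}
$$

For $N=T_u(\lambda)-\nu$ we have
$$
Nv_m=(T_\varphi(\lambda)-\nu)v_m-\partial^2\big((u-\varphi)v_m\big).
$$
Since $(T_\varphi(\lambda)-\nu)v=0$, the first term contains only products in which $\chi(x/m)$ is differentiated. It is thus $O(m^{-3/2})$ uniformly and supported in $[m,4m]$, so its $L^2$ norm is $O(m^{-1})$. The $L^2$ norm of the second term is at most
$$
C\|u-\varphi\|_{C^2([m,\infty))}\|v_m\|_{H^2}\longrightarrow0 .
$$
Hence $Nv_m\to0$ in $L^2(\mathbb R)$.

If $N$ were Fredholm, (F3) would give $RN=I+K$ with $K$ compact on $H^6(\mathbb R)$. Then $v_m=RNv_m-Kv_m\to0$ in $H^6(\mathbb R)$, contradicting (5). $\qquad\blacksquare$

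## 4. Deduction of Theorem HW

By (2), we can choose $a_3,c_3>0$ so that
$$
k_{a,c}^2\ge\tfrac12,\qquad |c|+\|p_{a,c}\|_\infty<2
$$
whenever $|a|<a_3$ and $|c|<c_3$. Put $k=k_{a,c}$ and $\varphi=\varphi_{a,c}$. For $n\ge2$ we have $(nk)^2\ge2$, and so
$$
(nk)^4-(nk)^2\ge2>c-\min\varphi .
$$
This is (H). If $ac\ne0$, then $\varphi$ is nonconstant, because its first cosine coefficient is $ac$. The Theorem therefore applies. Set $\Lambda_{a,c}=\lambda_0/k$.

The change of variable $z=kx$ turns $T_\varphi(k\Lambda)$ into $k^2(\Lambda\partial_z-\mathcal B_{a,c})$. So part 1 follows from (a), and part 2 follows from (b) with $u=\varphi$.

For part 3, take $u=u_{a,c}$ and $\tau=\tau_{a,c}$. As $x\to+\infty$, both $h_{a,c}$ and $\tanh(\sqrt c\,x/2)-1$ tend to zero together with their first two derivatives. All derivatives of $\varphi$ are bounded. Formula (3) and the chain rule now show that $u$ satisfies the hypotheses of (b), which gives part 3. $\qquad\blacksquare$
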